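# Debiased machine learning for counterfactual survival functionals when study entry depends on time-varying covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonparametric methods for covariate-dependent left truncation require the covariates that drive study entry to be fixed at the time origin. In practice, entry is often prompted by a change in health that is first measured at entry. We develop identification, efficiency and estimation theory for this setting, allowing confounding and informative right censoring. Even if nothing is recorded before entry, the counterfactual survival distribution is identified for every jump process with bounded intensities, Markov or not. For an arbitrary covariate process, the influence functions correspond exactly to the feasible solutions of a linear-quadratic control problem, whose value gives the efficiency bound. We construct a doubly robust estimator and show that it attains this bound. We also show that a restriction on the process is needed. With a Brownian marker, no estimator converges uniformly faster than a power of $1/\log n$, whereas a look-back window of any positive length restores a finite efficiency bound.

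## 1 Introduction

People often enter a cohort because their health has changed. A cancer patient appears in a genomic database when progression prompts a sequencing test, and a pregnancy is registered when symptoms lead to a first visit. The variable that prompts entry evolves over time and predicts the terminating event. It is usually measured for the first time at entry, and those who experience the event earlier leave no record.

For right censoring, dependence on time-varying covariates has been understood since Robins and Rotnitzky (1992). For left truncation, the corresponding theory stops at baseline covariates. Vakulenko-Lagun et al. (2022) proposed weighting estimators, and Wang, Ying and Xu (2024a) derived an efficient, doubly robust estimator. Morenz, Wolock and Carone (2024) and Wang, Ying and Xu (2024b) extended this work to counterfactual functionals under informative censoring. Wang, Ying and Xu (2025) allow a fixed latent factor that is measured through proxies.

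Multistate methods do accommodate evolving covariates, but they require either the pre-entry history or a Markov-type model (Cook and Lawless, 2018; Gorfine et al., 2025). The non-Markov results of Nießl et al. (2020) require entry to be independent of the process, as well as a consistent estimator of the initial distribution.

Two obstacles arise when entry depends on the current covariate value. First, entrants cannot be compared with those still waiting to enter, whose covariates are unobserved. Second, earlier entrants were selected on states that they have since left, so that a risk set need not be representative even given the current state.

In this article, we let the entry hazard be an unspecified function of time and of the current covariates. We keep the normalization used with baseline covariates, in a slightly weaker form: survivors who have not entered when recruitment closes are then recruited with a known probability, for example one. Our results are as follows.

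1. The counterfactual survival distribution is identified, without any pre-entry data, for every jump process with bounded intensities. If a look-back window of any positive length is recorded at entry, it is identified for every càdlàg process with a bounded death hazard (Theorem 1).
2. For an arbitrary process, we find all influence functions. This gives the efficiency bound, and a necessary and sufficient condition for it to be finite (Theorem 2).
3. For a Brownian marker without look-back, the minimax error decays at best logarithmically (Theorem 3).
4. In the settings of item 1, we give a cross-fitted estimator whose bias is bounded by products of $L^2$ errors, together with conditions under which it is efficient (Theorem 4). For finite-state processes with complete follow-up, we verify all of these conditions using histograms (Theorem 5).

Several ideas have antecedents. Using other measurements to identify a selection mechanism is the principle behind shadow variables and self-censoring models (d'Haultfœuille, 2010; Li et al., 2023; Díaz, 2026). Our normalization plays a role similar to that of a refreshment sample (Hirano et al., 2001). The term *bridge* comes from proximal inference, where the existence of such a process is assumed (Wang, Ying and Xu, 2025); here it is constructed. Theorem 2 makes the general differentiability criterion of van der Vaart (1991) explicit for this model, and a similar duality between minimum variance and control appears in filtering (Kim and Mehta, 2022). We compose the truncation, censoring and treatment corrections as in Wang, Ying and Xu (2024b), and gain efficiency from a growing set of moment conditions as in Chamberlain (1987).

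Section 2 describes the model and establishes identification. Section 3 contains the efficiency theory and the lower bound. Sections 4 and 5 define and study the estimator, Section 6 returns to our examples, and Section 7 concludes. Proofs are in the Supplementary materials.

## 2 Statistical setup and identification

### 2.1 Notation and examples

Each member of the target population has a càdlàg trajectory $L=(L_t:0\le t\le\bar\tau)$ in a Polish space with an isolated absorbing point $\dagger$. The event time $T$ is the time at which $L$ reaches $\dagger$, with $T=\infty$ if it does not. We refer to the event as death. Until time $T$, the trajectory carries a constant coordinate $S=(A,Z)$, consisting of a binary exposure and baseline covariates. We write $\mathbb P$ and $\mathbb E$ for probability and expectation in the target population.

For a bounded kernel $\varphi$ and an exposure level $a_0$, the estimand is the survival integral
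$$
\upsilon_0:=\mathbb E\,\mu_0(Z),\qquad \mu_0(z):=\mathbb E\{\varphi(T,Z)\mid A=a_0,Z=z\}.
$$
Under the usual causal conditions, it equals the counterfactual mean of $\varphi(T(a_0),Z)$. Marginal functionals correspond to a degenerate exposure. Let $\pi_0(z):=\mathbb P(A=a_0\mid Z=z)$.

Recruitment takes place on $[0,\tau]$, with $\tau\le\bar\tau$. In the absence of censoring, a person who enters at time $t$ yields the record
$$
R_t:=(L_s:s\ge t-d),
$$
where $d\in[0,\infty]$ is the length of the look-back window. For $s\ge t$, the record $R_s$ is a function of $R_t$.

Entry is driven by a covariate $X_t$, which is a jointly measurable function of $t$ and $(L_s:t-d\le s\le t)$ with values in a Borel space. It includes $S$ when $t<T$ and equals $\dagger$ when $t\ge T$. We have three examples in mind:

1. $L$ is a jump process, $X_t=L_t$, and nothing is recorded before entry ($d=0$);
2. $L$ is arbitrary, $X_t=L_t$, and a short window is recorded ($d>0$);
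3. $L$ is arbitrary, $X_t$ is its entire history, and this history is recorded ($d=\infty$).

### 2.2 Identification

Let $W$ be the entry time, with $W=\infty$ for those who never enter. The uncensored data unit is $O:=(W,R_W)$. Its law $P_0$, with expectation $E_0$, is conditional on the event $\{W<\infty\}$, which has unknown probability $\beta$. We observe $n$ independent censored copies of $O$. For some finite $\kappa$, we assume the following about entry and censoring.

- **(A1)** Given $L$, the hazard of $W$ on $[0,\tau)$ is $\lambda_0(t,X_t)$, where $\lambda_0(t,\dagger)=0$ and $1/\kappa\le\lambda_0\le\kappa$ otherwise.
- **(A2)** Given $L$, a person who is alive and has not entered by time $\tau$ enters at $\tau$ with known probability $q(X_\tau)\ge1/\kappa$.
- **(A3)** Given $O$, the censoring hazard $c_0(t)$ on $(W,T\wedge\bar\tau)$ is at most $\kappa$ and depends only on the data accumulated before $t$.

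With $q=1$, condition (A2) is the counterpart of the usual requirement that the truncation time have bounded support. Some such condition is needed even for baseline covariates. Without it, the probability of ever entering could not be separated from the covariate distribution.

We also need two support conditions.

- **(B1)** For a known $\delta>0$ such that $J:=\tau/\delta$ is an integer, $T>\delta$ almost surely. Moreover, $\pi_0(Z)\ge1/\kappa$.

Set $t_j:=j\delta$ and $I_j:=[t_{j-1},t_j)$. For $t\in I_j$, let $t^+:=t_{j+1}\wedge\tau$.

- **(B2)** There is a known, jointly measurable function $\Xi_t$ of $(t,R_{t^+})$, equal to $\dagger$ when $T\le t^+$, such that $P_0(\Xi_W=X_W\mid W,X_W)\ge2/3$ almost surely on $\{W<\tau\}$.

The first part of (B1) is the usual left-tail condition for truncated data (Wang, Ying and Xu, 2024a). Condition (B2) says that the covariate value at entry can be guessed, more often than not, from a record that starts slightly later. For a jump process, the guess is simply $L_{t^+}$. We show in Section 6 that (B2) holds in all three examples when $\delta$ is small.

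Call a process $u$ on $[0,\tau]$ *recordable* if $u_t$ is a jointly measurable function of $(t,R_t)$ that vanishes when $T\le t$. A *bridge from $g$* is a recordable process $H$ such that, almost surely,
$$
H_t=g+\int_0^t\dot H_s\,ds\quad\text{for all }t\le\tau,
$$
where $\dot H$ is recordable and $\mathbb E g^2+\mathbb E\int_0^\tau\dot H_t^2\,dt<\infty$. Its *drift* is
$$
r_H(t,x):=E_0(\dot H_W\mid W=t,X_W=x),\qquad t<\tau,
$$
and we call $H$ *balanced* if $r_H=0$. A balanced bridge thus deforms $g$ into a variable that vanishes for everyone who dies before entering, with no average change among those waiting to enter.

For a bounded function $\omega$, define
$$
U(H,\omega):=\mathbf 1\{W<\tau\}\{H_W-\omega(W,X_W)\dot H_W\}+\mathbf 1\{W=\tau\}\frac{H_\tau}{q(X_\tau)},
$$
which is a function of $O$. Put $\omega_0:=1/\lambda_0$ and $U(H):=U(H,\omega_0)$. Lemma 1 in the Supplementary materials gives the exact identity
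$$
E_0\,U(H,\omega)=\frac{\mathbb E H_0}{\beta}-E_0\big[\mathbf 1\{W<\tau\}\,(\omega-\omega_0)(W,X_W)\,r_H(W,X_W)\big].\tag{1}
$$

It remains to construct balanced bridges. For bounded $b$ with $b(\dagger)=0$, let
$$
\Pi_tb(x):=E_0\{b(\Xi_W)\mid W=t,X_W=x\}.
$$
Condition (B2) makes $\Pi_t$ invertible. Given a bounded function $g$ of $R_\delta$ and a bounded function $r(t,x)$, set $F_1:=g$ and define recursively, for $j=1,\dots,J$ and $t\in I_j$,
$$
\begin{aligned}
b_t&:=\Pi_t^{-1}\big\{\delta^{-1}E_0(F_j\mid W=t,X_W=\cdot\,)+r(t,\cdot)\big\},\\
H_t&:=\frac{t_j-t}{\delta}F_j+\int_{t_{j-1}}^tb_s(\Xi_s)\,ds,\qquad F_{j+1}:=\int_{I_j}b_s(\Xi_s)\,ds,
\end{aligned}\tag{2}
$$
with $H_\tau:=F_{J+1}$. The resulting process $H[g,r]$ is a bridge from $g$ with drift $r$, and it depends only on $P_0$. We abbreviate $H^g:=H[g,0]$.

**Theorem 1.** *Under (A1)–(A3) and (B1)–(B2), the law of the observed data determines $\lambda_0$ almost everywhere, and it determines the target law of $R_\delta$. Specifically, for every bounded function $g$ of $R_\delta$,*
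$$
\mathbb E\,g=\frac{E_0\,U(H^g,0)}{E_0\,U(H^1,0)}.
$$
*In particular, the joint law of $(T,A,Z)$, and hence $\upsilon_0$, is identified.*

## 3 Study of the target parameter

In this section, (B2) is not assumed. We work in the model in which $\lambda_0$, $c_0$ and the law of $L$ are unrestricted, apart from (A1)–(A3) and (B1) holding for some $\kappa$. If $L$ were fully observed, the efficient influence function would be
$$
f_0:=\frac{\mathbf 1\{A=a_0\}}{\pi_0(Z)}\{\varphi(T,Z)-\mu_0(Z)\}+\mu_0(Z)-\upsilon_0 .
$$
Write $\lambda_t:=\lambda_0(t,X_t)$ and $K_t:=\exp(-\int_0^t\lambda_s\,ds)$. The *energy* of a bridge is
$$
\mathcal E(H):=\mathbb E\left[\int_0^{\tau\wedge T}\frac{K_t}{\lambda_t}\dot H_t^2\,dt+K_\tau H_\tau^2\left\{\frac1{q(X_\tau)}-1\right\}\right].
$$

Censoring is handled by the usual augmented weighting map. Let $Y$ be the end of follow-up, and let $\Delta$ indicate that follow-up was not censored. For a candidate censoring hazard $c$, put
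$$
Q(t):=\exp\Big(-\int_W^tc\Big),\qquad M_t:=\mathbf 1\{Y\le t,\Delta=0\}-\int_W^{t\wedge Y}c .
$$
For a function $V$ of $O$ and a process $v$ that depends on the observed past, let
$$
\mathcal A(V;v,c):=\frac{\Delta V}{Q(Y)}+\int_W^Y\frac{v_t}{Q(t)}\,dM_t .
$$
Let $v^V_t$ be the conditional mean of $V$ given the data accumulated before $t$, and write $\mathcal AV:=\mathcal A(V;v^V,c_0)$.

**Theorem 2.** *Suppose that (A1)–(A3) and (B1) hold.*

*(i) The gradients of $\upsilon_0$ are exactly the functions $\beta\,\mathcal AU(H)$, where $H$ is a balanced bridge from $f_0$.*

*(ii) The parameter is pathwise differentiable if and only if such a bridge exists, which is always the case under (B2). If none exists, the Cramér–Rao bounds of one-dimensional submodels are unbounded.*

*(iii) The efficient influence function is the gradient in (i) with the smallest variance. Without censoring, the efficiency bound equals*
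$$
\beta\Big[\mathbb E f_0^2+\min\{\mathcal E(H):H\text{ is a balanced bridge from }f_0\}\Big].
$$

The criterion takes a simple form at Markov laws. Suppose that $L$ is Markov and constant on $[0,\delta]$, that $d=0$, and that $X_t=L_t$. Then a balanced bridge from $f_0$ exists if and only if
$$
\mathbb E(f_0\mid L_0)=\mathbb E\{b(L_\tau)\mid L_0\}\quad\text{for some square-integrable $b$ with }b(\dagger)=0 .
$$
Indeed, given $b$, one may interpolate linearly from $f_0$ to $b(L_\tau)$ over $[0,\delta]$ and then stay constant. Conversely, balance and the Markov property imply that $\mathbb E(\dot H_t\mid L_0)=0$ for almost every $t$, so that $b(L_\tau)=\mathbb E(H_\tau\mid L_\tau)$ is a solution.

For a diffusion, finding $b$ amounts to running a heat equation backward. The next result shows that the resulting difficulty affects every estimator.

Fix an integer $\alpha\ge0$. Let $\mathcal P_\alpha$ consist of the laws with $\delta=1$, $\tau=\bar\tau=2$, $d=0$, $q=1$, no exposure and no censoring, in which $X_t=L_t$ is a marker on the unit circle with the following properties:

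- it is constant on $[0,1]$;
- on $[1,2]$, it is a Brownian motion with generator $\partial_x^2$, killed at rate $h(L_t)\in[0,2]$;
- the entry hazard satisfies $1/3\le\lambda_0\le6$;
- the initial density, $h$ and $\lambda_0$ (separately on $t<1$ and $t>1$) have derivatives up to order $\alpha$ bounded by a sufficiently large constant.

**Theorem 3.** *Let $\upsilon=\mathbb P(T>2)$. There is $c_\alpha>0$ such that, for all $n\ge3$,*
$$
\inf_{\hat\upsilon}\ \sup_{\mathcal P_\alpha}\ E\,|\hat\upsilon-\upsilon|\ \ge\ c_\alpha(\log n)^{-1-3\alpha/2}.
$$
*The bound holds even if the estimator is given $h$.*

For the same populations, any look-back window $d>0$ makes the efficiency bound finite (see Example 2 in Section 6).

## 4 Proposed estimation procedure

The bridges in (2) are explicit, but they need not have the smallest variance. Adding a balanced bridge from $0$ changes the variance without introducing bias, so we build a rich family of such bridges.

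For $\eta=\tau2^{-l}$ with $l\ge1$, and for $1\le i\le2^l$, let
$$
\chi(t):=(\eta-|t-i\eta|)_+,\qquad s:=(i+1)\eta\wedge\tau .
$$
Let $V:=\mathbf 1\{T>s,R_s\in\mathcal C\}$, where $\mathcal C$ ranges over a countable algebra that generates the Borel sets of records. Each product $B_t=\chi(t)V$ is a bridge from $0$ with $|\dot B|\le1$. Enumerate these products as $B^1,B^2,\dots$, and balance them by setting
$$
N^k:=B^k-H[0,r_{B^k}].
$$

Fix an integer $m\ge0$ and split the sample at random into three folds of nearly equal size.

1. On the first fold, obtain estimates $\hat\omega$, $\hat\pi$, $\hat\mu$ and $\hat c$. Obtain also an estimate $\hat H$ of each of the $m+2$ bridges $H^\varphi,H^1,N^1,\dots,N^m$. Each $\hat H$ must be a bridge with the correct starting value, which is automatic when regression estimates are substituted into (2). For each $\hat H$, estimate the regression $v^{U(\hat H,\hat\omega)}$ by some $\hat v$ and form $\mathcal A(U(\hat H,\hat\omega);\hat v,\hat c)$. Denote the results by $\hat D^\varphi,\hat D^1,\hat G^1,\dots,\hat G^m$, and set
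$$
\hat\Gamma:=\frac{\mathbf 1\{A=a_0\}}{\hat\pi(Z)}\{\hat D^\varphi-\hat\mu(Z)\hat D^1\}+\hat\mu(Z)\hat D^1 .
$$
2. On the second fold, minimize the empirical second moment of $\hat\Gamma+\sum_k\theta_k\hat G^k$ over $\sum_k|\theta_k|\le m$, and call the minimizing function $\tilde\Gamma$. Obtain $\tilde D$ from $\hat D^1$ in the same way.
3. Evaluate $\tilde\Gamma$ and $\tilde D$ on the third fold.

Rotating the folds gives one pair $(\tilde\Gamma_i,\tilde D_i)$ for each observation. The estimator and its variance estimator are
$$
\psi_n:=\frac{\sum_i\tilde\Gamma_i}{\sum_i\tilde D_i},\qquad
\sigma_n^2:=\frac{n^{-1}\sum_i(\tilde\Gamma_i-\psi_n\tilde D_i)^2}{(n^{-1}\sum_i\tilde D_i)^2}.
$$
When $m=0$, the second step is void.

## 5 Large-sample inferential results

Let $\|\cdot\|$ be the $L^2(P_0)$ norm. Functions of $(t,x)$ and recordable processes are evaluated at the entry time, on the event $\{W<\tau\}$. For processes indexed by follow-up time, put $\|v\|_*^2:=E_0\int_W^{T\wedge\bar\tau}v_t^2\,dt$.

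Let $\epsilon_n$ be the largest of the errors
$$
\|\hat\omega-\omega_0\|,\quad\|\dot{\hat H}-\dot H\|,\quad\|\hat c-c_0\|_*,\quad\|\hat v-v^{U(\hat H,\hat\omega)}\|_*,\quad\|\hat\pi-\pi_0\|,\quad\|\hat\mu-\mu_0\|,
$$
and let $\zeta_n$ be the largest of the products
$$
\|\hat\omega-\omega_0\|\,\|r_{\hat H}\|,\qquad\|\hat c-c_0\|_*\,\|\hat v-v^{U(\hat H,\hat\omega)}\|_*,\qquad\|\hat\pi-\pi_0\|\,\|\hat\mu-\mu_0\|.
$$
Both maxima are over the folds and the $m+2$ bridges. Because $\|r_{\hat H}\|\le\|\dot{\hat H}-\dot H\|$, we have $\zeta_n\le\epsilon_n^2$. We use two further conditions.

- **(C1)** The estimates $\hat\omega$, $\dot{\hat H}$, $\hat c$, $\hat v$, $\hat\mu$ and $1/\hat\pi$ are bounded by a fixed constant, and $\hat c\ge0$.
- **(C2)** For every bounded measurable $b_t(x)$ with $b_t(\dagger)=0$, we have $\|b_W(\Xi_W)\|\le\kappa'\|\Pi_Wb_W(X_W)\|$, where $\kappa'$ is a fixed constant.

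Condition (C2) is an $L^2$ version of the invertibility provided by (B2). It is verified in Section 6.

**Theorem 4.** *Suppose that (A1)–(A3), (B1)–(B2) and (C1) hold.*

*(i) If $m=0$ and $\zeta_n=o_P(1)$, then $\psi_n$ is consistent for $\upsilon_0$.*

*(ii) If $m=0$, $\epsilon_n=o_P(1)$ and $\zeta_n=o_P(n^{-1/2})$, then $\psi_n$ is asymptotically linear with influence function $\beta\,\mathcal AU(H^{f_0})$.*

*(iii) If (C2) holds, $m=\lfloor\log n\rfloor$, $\epsilon_n=o_P(1/\log^2n)$ and $\zeta_n=o_P(n^{-1/2}/\log n)$, then $\psi_n$ is asymptotically linear with the efficient influence function. It is therefore regular and efficient.*

*In cases (ii) and (iii), $\sigma_n^2$ is consistent for the asymptotic variance.*

Part (i) is a double robustness property for each of the three sources of bias. For truncation, it suffices to estimate either the entry hazard or the bridges consistently.

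The entry hazard can be estimated without a model for $L$. By (1), $\omega_0$ solves the linear moment equations $E_0U(H,\omega)=0$, where $H$ ranges over the bridges from $0$. Under (C2), these equations are well posed. Taking $H=H[0,\omega-\omega_0]$ in (1) and applying Lemma 2 shows that $\|\omega-\omega_0\|$ is at most a constant times
$$
\sup\{|E_0U(H,\omega)|:H_0=0,\ \|\dot H\|\le1\}.
$$

## 6 Revisiting motivating examples

### Example 1: a jump process with no pre-entry data

Suppose that, given its history up to $t$, the process $L$ changes value during $(t,u]$ with probability at most $\nu(u-t)$, for a constant $\nu$. Take $\Xi_t=L_{t^+}$ and $\delta\le1/(6\nu)$. Since $\lambda_tK_t$ is a function of the history up to $t$, the same probability bound holds among those who enter at $t$. As $t^+-t\le2\delta$, condition (B2) follows. The state space and the dependence of the intensities on the past are arbitrary.

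Suppose now that $L_t=(S,\ell_t)$ before death, where $\ell_t$ takes finitely many values. The covariate $Z$ remains arbitrary. All truncation and treatment nuisances are then explicit functions of the following *inputs*, each of which concerns the observable population:

- the row vector $p_t$ of densities of $(W,\ell_W)$ given $S$, and the vector $p_\tau$ of masses at $W=\tau$;
- the matrices $\mathsf P_{t,u}(l,l'):=P_0(T>u,\ell_u=l'\mid W=t,\ell_W=l,S)$, for $t\in I_j$ and $u\in\{t_j,t^+\}$;
- the regression of $\varphi(T,Z)$ on $(W,X_W)$ for $W<\delta$, and the drifts $r_{B^k}$ for $k\le m$;
- the observable propensity score $P_0(A=a_0\mid Z)$.

The key quantity is the vector $\rho_t:=\omega_0p_t$, with the product taken entrywise. It describes the people who are alive and waiting to enter. It satisfies $\rho_\tau=p_\tau/q$ and the balance equation
$$
\rho_t\,\mathsf P_{t,u}=\rho_u+\int_t^up_v\,\mathsf P_{v,u}\,dv .\tag{3}
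$$
In words, a person who is waiting at $t$ and alive at $u$ either is still waiting or has entered in between. Equation (3) can be solved backward in time. The resulting plug-in estimators are given in Part B of the Supplementary materials.

**Theorem 5.** *In this finite-marker setting, suppose that (A1)–(A3) and (B1) hold, that $\delta\le1/(6\nu)$, and that $\mathbb P(T>t,\ell_t=l\mid S)\ge1/\kappa$ for all $t\le\tau$ and all $l$. Then (B2) and (C2) hold, and the following statements are true.*

*(i) If each input is estimated with $L^2$ error at most $\epsilon_n'$, then the plug-in estimators of $\omega_0$, $\pi_0$, $\mu_0$ and of the derivatives of the $m+2$ bridges are uniformly bounded and have errors $O(\epsilon_n')$.*

*(ii) Suppose in addition that $S$ takes finitely many values, that $\lambda_0$ is Lipschitz in $t$, and that there is no censoring. Then, with histogram inputs of bin width of order $n^{-1/3}$ and with $m=\lfloor\log n\rfloor$, the estimator $\psi_n$ is regular, asymptotically linear and efficient.*

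Part (ii) places no Markov, semi-Markov or smoothness restriction on the transition intensities.

### Example 2: an arbitrary marker with a look-back window

Suppose that the hazard of death given the history is at most $\nu$, and take $\delta\le\min\{d/2,1/(6\nu)\}$. On $\{T>t^+\}$, the record $R_{t^+}$ contains $L_t$. We may therefore take $\Xi_t=X_t$ on this event and $\Xi_t=\dagger$ otherwise.

The operator $\Pi_t$ is then multiplication by $P_0(T>t^+\mid W=t,X_W=x)$, which is at least $2/3$. Both (B2) and (C2) follow. No condition on the dynamics of the marker is needed, so this example covers the Brownian marker of Theorem 3.

### Example 3: retrospectively recorded histories

The argument of Example 2 applies unchanged when $d=\infty$ and $X_t$ is the whole history. Entry may then depend on the past in any way. Theorems 1, 2 and 4 thus provide an analogue for left truncation of the theory of Robins and Rotnitzky (1992).

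If $L$ is constant until death and $q=1$, we recover the baseline-covariate model of Morenz, Wolock and Carone (2024), up to the regularity that (A1) imposes on the entry distribution.

## 7 Concluding remarks

Left truncation that is driven by evolving health can be corrected without pre-entry data and without a model for the evolution. What matters is whether the state at entry can be recovered from slightly later records. For study design, this suggests recording a short history at enrollment, even when a full history is out of reach.

Several limitations remain. We require a known recruitment probability at the closing date. Our constants grow exponentially with $J$, so the variance may be large when the marker changes many times during recruitment. With censoring, Theorem 4 relies on product-rate conditions, which we have verified from primitive assumptions only for complete follow-up. Theorem 3 is a lower bound, and we have not determined the exact power of the logarithm. Finally, the results are asymptotic, and we have not examined finite-sample performance.

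# Supplementary materials

## Part A: proofs of theorems

We write $\lesssim$ for inequality up to a constant that depends neither on $n$ nor on the index $k$ of $B^k$. The function $U(H,\omega)$ is zero on $\{W=\infty\}$.

Given $L$, the entry time has density $\lambda_tK_t$ on $[0,\tau)$ and, if $T>\tau$, mass $qK_\tau$ at $\tau$. Before death, both quantities are bounded above and away from zero. Hence, for every recordable $u$,
$$
\|u\|^2=\beta^{-1}\,\mathbb E\int_0^\tau u_t^2\lambda_tK_t\,dt\ \asymp\ \mathbb E\int_0^\tau u_t^2\,dt .\tag{4}
$$

We begin with four lemmas.

**Lemma 1.** *Every bridge $H$ satisfies*

*(a) $\mathbb E\{U(H)\mid L\}=H_0$;*

*(b) identity (1), for every bounded $\omega$;*

*(c) $\mathbb E\,U(H)^2=\mathbb EH_0^2+\mathcal E(H)$. In particular, $\|U(H)\|\lesssim\|\dot H\|$ if $H_0=0$.*

*Proof.* Almost everywhere, $(HK)'=(\dot H-\lambda H)K$. Since $H$ and $\dot H$ vanish after death,
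$$
\mathbb E\{U(H)\mid L\}=\int_0^\tau(\lambda_tH_t-\dot H_t)K_t\,dt+H_\tau K_\tau=H_0 .
$$
This is (a). Part (b) follows from (a) and
$$
U(H,\omega)-U(H)=-\mathbf 1\{W<\tau\}(\omega-\omega_0)(W,X_W)\dot H_W .
$$
For (c), note that before death
$$
(H-\dot H/\lambda)^2\lambda K=-(H^2K)'+\dot H^2K/\lambda .
$$
Integrate over $[0,\tau\wedge T]$, add the contribution $K_\tau H_\tau^2/q$ of entry at $\tau$, and take expectations. The final claim follows from (4) and the bound $H_\tau^2\le\tau\int_0^\tau\dot H_t^2\,dt$. ∎

**Lemma 2.** *Under (B1)–(B2), the process $H=H[g,r]$ is a bridge from $g$ with drift $r$. It is linear in $(g,r)$, and*
$$
\sup|H|+\sup|\dot H|\lesssim\sup|g|+\sup|r|.
$$
*Under (C2), we also have $\|\dot H[0,r]\|\lesssim\|r\|$.*

*Proof.* Fix a regular conditional distribution of $R_W$ given $(W,X_W)$. On the null set where the inequality in (B2) fails, redefine $\Pi_t$ to act as the identity. Then $\Pi_t$ is a sub-Markov kernel with $\Pi_t(x,\{x\})\ge2/3$. It follows that
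$$
\sup|b-\Pi_tb|\le(1/3+1/3)\sup|b|.
$$
The Neumann series for $\Pi_t^{-1}$ therefore converges, is jointly measurable in $(t,x)$, and has norm at most 3. Linearity and the supremum bound follow by induction on $j$.

By induction, for $j\le J$, the variable $F_j$ is a function of $R_{t_j}$ that vanishes on $\{T\le t_j\}$. The same is true of $F_{J+1}$ with $\tau$ in place of $t_j$. For $s,t\in I_j$, the variable $b_s(\Xi_s)$ is a function of $R_{t^+}$ that vanishes on $\{T\le t^+\}$. Hence both $H$ and
$$
\dot H_t=-F_j/\delta+b_t(\Xi_t),\qquad t\in I_j,
$$
are recordable. The process $H$ starts at $g$ and is continuous at each $t_j$, where it equals $F_{j+1}$. Its drift is
$$
-\delta^{-1}E_0(F_j\mid W=t,X_W=\cdot\,)+\Pi_tb_t=r(t,\cdot).
$$

Finally, apply (C2) to $b$ restricted to $I_j$. Together with (4) and Jensen's inequality, this gives
$$
\mathbb E\int_{I_j}b_t(\Xi_t)^2\,dt\lesssim\mathbb EF_j^2+\|r\|^2 .
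$$
By the Cauchy–Schwarz inequality, $\mathbb EF_{j+1}^2$ is at most $\delta$ times the left side. Induction from $F_1=0$ proves the last claim. ∎

The next lemma collects standard properties of the censoring map.

**Lemma 3.** *For square-integrable $V$, we have $E_0(\mathcal AV\mid O)=V$ and $\|\mathcal AV\|\lesssim\|V\|$. For bounded $V$, $v$ and $c\ge0$,*
$$
|E_0\mathcal A(V;v,c)-E_0V|\lesssim\|v-v^V\|_*\|c-c_0\|_*,
$$
$$
\|\mathcal A(V;v,c)-\mathcal AV\|\lesssim\|v-v^V\|_*+\|c-c_0\|_* .
$$

*Proof.* Since $\int_W^Y dM/Q=1-\Delta/Q(Y)$, we can write
$$
\mathcal A(V;v,c)=V+\int_W^Y\frac{v_t-V}{Q(t)}\,dM_t .\tag{5}
$$
When $c=c_0$, the process $M$ is a martingale given $O$. The first two claims then follow from the martingale isometry.

In general, let $Q_0$ correspond to $c_0$. Given $O$, the integral in (5) has mean
$$
\int_W^{T\wedge\bar\tau}(v_t-V)\,\frac{Q_0(t)}{Q(t)}\,\{c_0(t)-c(t)\}\,dt .
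$$
Conditioning on the data before $t$ replaces $V$ by $v_t^V$, and the Cauchy–Schwarz inequality gives the bias bound.

For the last bound, subtract the two versions of (5) and treat the jump and the Lebesgue integral separately. The jump has intensity at most $\kappa$, the integrands are bounded, and $\sup_t|1/Q-1/Q_0|\lesssim\int|c-c_0|$. ∎

**Lemma 4.** *Under (B1)–(B2) and (C2), for every balanced bridge $N$ from $0$, the function $\mathcal AU(N)$ lies in the closed linear span of the functions $\mathcal AU(N^k)$.*

*Proof.* Fix $\eta=\tau2^{-l}$. Let $B$ be piecewise linear on the grid of mesh $\eta$, with $B_0=0$ and $B_{i\eta}=N_{(i+1)\eta\wedge\tau}$ for $i\ge1$. Extend $\dot N$ by zero beyond $\tau$.

On every cell except the first, $\dot B$ is the average of $\dot N$ over the following cell. On the first cell, $\int\dot B^2\le2\int_0^{2\eta}\dot N^2$. Therefore $\int_0^\tau(\dot B-\dot N)^2\to0$ almost surely as $l\to\infty$, and this integral is dominated by a multiple of $\int_0^\tau\dot N^2$. By (4), $\|\dot B-\dot N\|\to0$.

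Each $N_s$ is an $L^2(\mathbb P)$ limit of linear combinations of the indicators $\mathbf 1\{T>s,R_s\in\mathcal C\}$. We may therefore take $B$ to be a finite linear combination of the $B^k$ while keeping $\|\dot B-\dot N\|$ arbitrarily small.

The same linear combination of the $N^k$ is $N':=B-H[0,r_B]$. Since $r_N=0$, we have $\|r_B\|\le\|\dot B-\dot N\|$. Lemmas 1–3 then give
$$
\|\mathcal AU(N')-\mathcal AU(N)\|\lesssim\|\dot N'-\dot N\|\lesssim\|\dot B-\dot N\|.\qquad∎
$$

### Proof of Theorem 1

Under (A3), $c_0$ is the observable hazard of censoring, and $E_0V=E_0\{\Delta V/Q_0(Y)\}$ for bounded $V$. Thus the observed data determine $P_0$, and hence every bridge $H[g,r]$.

Identity (1) with $r_H=0$ gives $E_0U(H^g,0)=\mathbb Eg/\beta$. Taking the ratio with the case $g=1$ yields the stated formula. By (B1), $(T,A,Z)$ is a function of $R_\delta$.

Suppose that another population satisfying the conditions, with entry hazard $1/\omega_1$, produces the same $P_0$. Let $H=H[0,\operatorname{sign}(\omega_1-\omega_0)]$. Applied in that population, (1) gives $E_0U(H,\omega_1)=0$. Applied in the true population, it gives
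$$
E_0U(H,\omega_1)=-E_0\big[\mathbf 1\{W<\tau\}\,|\omega_1-\omega_0|(W,X_W)\big].
$$
Hence $\omega_1=\omega_0$ almost everywhere. ∎

### Proof of Theorem 2

*Scores.* Suppose first that there is no censoring. Multiply the law of $L$ by $1+\varepsilon s(L)$ and the entry hazard by $1+\varepsilon a(t,x)$, where $s$ and $a$ are bounded and $\mathbb Es=0$. These submodels generate a linear tangent set. The score for $(L,W)$ is $s+\sigma_a$, where, with $a_t:=a(t,X_t)$,
$$
\sigma_a:=\mathbf 1\{W<\tau\}a_W-\int_0^{W\wedge\tau}a_t\lambda_t\,dt .
$$
The score for $O$ is $\mathbb E(s+\sigma_a\mid O)$ minus a constant. The derivative of the parameter is $\mathbb E(f_0s)$.

Let $D\in L^2(P_0)$ have mean zero, and put $U:=\beta^{-1}D\,\mathbf 1\{W<\infty\}$. Then $D$ is a gradient if and only if $\mathbb E\{U(s+\sigma_a)\}=\mathbb E(f_0s)$ for all $s$ and $a$. Equivalently,
$$
\mathbb E(U\mid L)=f_0\qquad\text{and}\qquad\mathbb E(U\sigma_a)=0\ \text{ for all }a.\tag{6}
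$$

*Representation by a bridge.* Since $D$ is a function of $(W,R_W)$, we can write $U=u_W$ on $\{W<\infty\}$ for a recordable process $u$. Define
$$
H_t:=\int_t^\tau u_v\lambda_v\,e^{-\int_t^v\lambda}\,dv+q(X_\tau)\,u_\tau\,e^{-\int_t^\tau\lambda}.
$$
For $t<\tau$, this equals $\mathbb E(U\mid L,W>t)$.

The formula involves only records from time $t$ onward, and it vanishes after death. Thus $H$ is recordable. It is absolutely continuous, with $\dot H=\lambda(H-u)$ and $H_\tau=qu_\tau$, and it is square-integrable by (4). Therefore $H$ is a bridge and $U=U(H)$.

Conversely, if $U=U(H')$ for a bridge $H'$, then $H'$ solves the same linear differential equation with the same terminal value. Hence $H'=H$.

By Lemma 1(a), the first condition in (6) says that $H_0=f_0$. For the second, use $\mathbb E(U\mathbf 1\{W>t\}\mid L)=K_tH_t$ to obtain
$$
\begin{aligned}
\mathbb E(U\sigma_a)&=\mathbb E\int_0^\tau a_t\lambda_tK_t(u_t-H_t)\,dt=-\mathbb E\int_0^\tau a_tK_t\dot H_t\,dt\\
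&=-\beta\,E_0\big[\mathbf 1\{W<\tau\}\,(a\,\omega_0\,r_H)(W,X_W)\big].
\end{aligned}
$$
This vanishes for all bounded $a$ if and only if $H$ is balanced. Part (i) follows in the uncensored case.

*Censoring.* We use two standard facts about censoring at random (Robins and Rotnitzky, 1992; van der Laan and Robins, 2003, Chapter 1). First, the closed span of the censoring scores consists of all square-integrable functions of the censored data with conditional mean zero given $O$. Second, $\mathcal AV$ is orthogonal to this space.

Let $D'$ be a square-integrable function of the censored data, and put $D:=E_0(D'\mid O)$. The difference $D'-\mathcal AD$ belongs to the space just described. Hence $D'$ is orthogonal to all censoring scores if and only if $D'=\mathcal AD$. Moreover, $D'$ represents the derivative along the remaining scores if and only if $D$ does so in the uncensored model. This proves (i).

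*Parts (ii) and (iii).* Under (B2), the process $H^{f_0}$ is a balanced bridge from $f_0$, by Lemma 2. If the Cramér–Rao bounds were bounded, the derivative would be a bounded linear functional of the score. The Riesz representation theorem would then provide a gradient, and hence a balanced bridge. This proves (ii).

The efficient influence function is the gradient of smallest norm. Without censoring, Lemma 1(c) gives
$$
E_0\{\beta U(H)\}^2=\beta\,\mathbb EU(H)^2=\beta\{\mathbb Ef_0^2+\mathcal E(H)\},
$$
which proves (iii). ∎

### Proof of Theorem 3

We construct two populations with the same marker dynamics and the same flow of entrants before time 2. Densities are taken with respect to the uniform probability measure on the circle.

*An eigenfunction with nonzero mean.* Let $k:=\lceil(\log n)^{1/2}\rceil$, so that $k\ge2$. Set
$$
\gamma:=k^2+1,\qquad\eta:=k^{-2-\alpha}/54,\qquad\varepsilon:=k^{-2\alpha}/4 .
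$$
With $y:=\cos kx$, define
$$
w(x):=y+\eta y^4,\qquad h(x):=1+\eta k^2\,\frac{12y-15y^3}{1+\eta y^3}.
$$
Then $0\le h\le2$ and $|w|\le2$, and the mean of $w$ is $\bar w=3\eta/8$. Since $(y^4)''=k^2(12y^2-16y^4)$, we have
$$
w''+k^2w=\eta k^2(12y^2-15y^4)=(h-1)w .
$$
That is, $w''-hw=-\gamma w$.

*The two populations.* Define
$$
(\rho_t,p_t):=\begin{cases}(2-t,\ 1),&0\le t<1,\\ \big(e^{-3(t-1)},\ (3-h)e^{-3(t-1)}\big),&1\le t\le2.\end{cases}
$$
For $i\in\{0,1\}$, let
$$
\rho^i_t:=\rho_t+i\,\varepsilon w\,e^{-\gamma(t-1)_+},\qquad\lambda^i:=p/\rho^i,\qquad z_i:=2+i\,\varepsilon\bar w .
$$
Population $i$ has initial density $\rho^i_0/z_i$, death rate $h$ and entry hazard $\lambda^i$.

Because $\gamma\ge5$, we have $1/2\le\rho^i/\rho\le3/2$, so that $1/3\le\lambda^i\le6$. Each derivative in $x$ or $t$ contributes a factor of order at most $k$ or $k^2$, respectively. The choices of $\eta$ and $\varepsilon$ therefore bound all derivatives up to order $\alpha$, uniformly in $k$. Both populations belong to $\mathcal P_\alpha$.

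Direct substitution shows that
$$
\partial_t\rho^i=\mathbf 1\{t>1\}(\partial_x^2\rho^i-h\rho^i)-\lambda^i\rho^i .
$$
By the Feynman–Kac formula, $\rho_t^i/z_i$ is the subdensity of $L_t$ among those who are alive and have not entered before $t$.

*The data are nearly identical.* Let $\mathsf m_i$ be $z_i$ times the subprobability law of $O$ on $\{W<\infty\}$ in population $i$. On $\{W<2\}$, the two measures agree. Indeed, both have entry density $\lambda^i\rho^i=p$, followed by the same Markov evolution. On $\{W=2\}$, their densities differ by $\varepsilon we^{-\gamma}$.

Each measure has total mass at least one. The normalized laws are therefore within $e^{-\gamma}/2$ in total variation. Since $\gamma>\log n$, their $n$-fold products are within $1/2$.

*The parameters differ.* Every survivor is recruited, so $\upsilon^{(i)}=\mathsf m_i(T>2)/z_i$. Hence
$$
\upsilon^{(0)}-\upsilon^{(1)}=\frac{\varepsilon\bar w}{z_1}\big(\upsilon^{(0)}-e^{-\gamma}\big)\ge\frac{\varepsilon\bar w}{3}(e^{-2}-e^{-5})\gtrsim k^{-2-3\alpha},
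$$
where we used $h\le2$ to bound $\upsilon^{(0)}$ from below.

By Le Cam's two-point inequality, every estimator has risk at least $|\upsilon^{(0)}-\upsilon^{(1)}|/4$ under one of the two populations. They share the same $h$, so revealing $h$ does not help. ∎

### Proof of Theorem 4

Let $D^\varphi$, $D^1$, $G^k$ and $\Gamma$ be the functions of Section 4 evaluated at the true nuisances. By Lemma 2 and (C1), these functions and their estimates are uniformly bounded. In particular, the bounds do not depend on $k$.

Multiplication by a bounded function of $S$ commutes with the construction (2), with taking drifts, and with the maps $U$ and $\mathcal A$. Consequently,
$$
\Gamma-\upsilon_0D^1=\mathcal AU(H^{f_0}).
$$
Throughout the proof, we condition on the folds used to construct the function under consideration.

*Bias.* Identity (1) and Lemma 3 give
$$
E_0\hat D^1=1/\beta+O(\zeta_n),\qquad E_0\hat G^k=O(\zeta_n).
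$$
The function $\hat\Gamma$ arises in the same way from a bridge that starts at
$$
\hat f:=\mathbf 1\{A=a_0\}(\varphi-\hat\mu)/\hat\pi+\hat\mu .
$$
This variable satisfies
$$
\mathbb E\hat f-\upsilon_0=\mathbb E\{(\pi_0/\hat\pi-1)(\mu_0-\hat\mu)\}=O(\zeta_n).
$$
In the last step, we used $\mathbb P(W<\infty\mid S)\ge1-e^{-\delta/\kappa}$ to pass from the target law of $Z$ to its observable law. Since the coefficients have $\ell^1$ norm at most $m$,
$$
E_0\tilde D=1/\beta+O\{(1+m)\zeta_n\},\qquad E_0\tilde\Gamma=\upsilon_0/\beta+O\{(1+m)\zeta_n\}.\tag{7}
$$
Part (i) follows from (7) and Chebyshev's inequality.

*Convergence of the estimating functions.* For each of the $m+2$ bridges, $\hat H-H$ is a bridge from $0$. By Lemma 1,
$$
\|U(\hat H,\hat\omega)-U(H)\|\lesssim\|\dot{\hat H}-\dot H\|+\|\hat\omega-\omega_0\|.
$$
Lemma 3 then shows that $\hat\Gamma$, $\hat D^1$ and every $\hat G^k$ are within $O(\epsilon_n)$ of their targets in $L^2(P_0)$. In case (ii), it follows that $\tilde\Gamma\to\Gamma^*:=\Gamma$ and $\tilde D\to D^*:=D^1$ in $L^2(P_0)$, in probability.

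In case (iii), let $\mathcal N$ be the closed span of the $G^k$. Let $\Gamma^*$ and $D^*$ be the residuals from projecting $\Gamma$ and $D^1$ onto $\mathcal N$. By Theorem 2 and Lemma 4, $\beta(\Gamma^*-\upsilon_0D^*)$ is the efficient influence function.

Consider the empirical Gram matrix of $(\hat\Gamma,\hat G^1,\dots,\hat G^m)$ on the second fold. By Chebyshev's inequality and a union bound, its entries differ from those of the population Gram matrix of $(\Gamma,G^1,\dots,G^m)$ by $O_P(mn^{-1/2}+\epsilon_n)$, uniformly. The empirical criterion therefore differs from $\|\Gamma+\sum_k\theta_kG^k\|^2$ by
$$
O_P\{(1+m)^2(mn^{-1/2}+\epsilon_n)\}=o_P(1),
$$
uniformly over the constraint set.

Every fixed finite linear combination of the $G^k$ eventually satisfies the constraint. The minimizer $\hat\theta$ thus satisfies
$$
\Big\|\Gamma+\sum_k\hat\theta_kG^k\Big\|^2\le\|\Gamma^*\|^2+o_P(1).
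$$
By the Pythagorean theorem, $\|\Gamma+\sum_k\hat\theta_kG^k-\Gamma^*\|=o_P(1)$. Replacing the true functions by their estimates adds $O\{(1+m)\epsilon_n\}=o_P(1)$. Hence $\|\tilde\Gamma-\Gamma^*\|=o_P(1)$, and in the same way $\|\tilde D-D^*\|=o_P(1)$.

*Conclusion.* Apply Chebyshev's inequality on each evaluation fold and use (7). In both cases, we obtain
$$
\frac1n\sum_i(\tilde\Gamma_i-\upsilon_0\tilde D_i)=\frac1n\sum_i(\Gamma^*_i-\upsilon_0D^*_i)+o_P(n^{-1/2}),\qquad\frac1n\sum_i\tilde D_i=\frac1\beta+o_P(1).
$$
Dividing the first expression by the second gives asymptotic linearity, with influence function $\beta(\Gamma^*-\upsilon_0D^*)$. Consistency of $\sigma_n^2$ follows from the $L^2$ convergence above and Markov's inequality. An asymptotically linear estimator with the efficient influence function is regular and efficient (van der Vaart, 1998, Lemma 25.23). ∎

## Part B: finite-state markers

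All vectors and matrices in this part are conditional on $S$.

### Plug-in estimators

Let $\beta(S):=\mathbb P(W<\infty\mid S)$. By (A1),
$$
\rho_t(l)=\frac{\mathbb E(K_t\mathbf 1\{T>t,\ell_t=l\}\mid S)}{\beta(S)},\qquad
(\rho_t\mathsf P_{t,u})(l')=\frac{\mathbb E(K_t\mathbf 1\{T>u,\ell_u=l'\}\mid S)}{\beta(S)} .
$$
Substituting $K_t=K_u+\int_t^u\lambda_vK_v\,dv$ into the second expression proves (3). Condition (A2) gives $\rho_\tau=p_\tau/q$.

Taking $u=t^+$ and $u=t_j$ in (3) yields the backward recursion
$$
\begin{aligned}
\rho_t&=\Big(\rho_{t^+}+\int_t^{t^+}p_v\mathsf P_{v,t^+}\,dv\Big)\mathsf P_{t,t^+}^{-1},&&t\in I_j,\\
\rho_{t_j}&=\frac1\delta\int_{I_j}\Big(\rho_t\mathsf P_{t,t_j}-\int_t^{t_j}p_v\mathsf P_{v,t_j}\,dv\Big)dt,&&j<J,
\end{aligned}\tag{8}
$$
for $j=J,\dots,1$. The second line supplies the grid values needed by the first. We then have $\omega_0=\rho/p$.

In (2), the operator $\Pi_t$ is the matrix $\mathsf P_{t,t^+}$. For $j\ge2$, the variable $F_j$ is a function of $(S,\ell_{t_j})$, so its conditional mean is obtained by applying $\mathsf P_{t,t_j}$. The bridges are therefore explicit functions of the inputs.

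For $g\in\{\varphi,1\}$, apply Lemma 1(a), conditionally on $S$, to the bridge $(1-t/\delta)_+g$. This gives
$$
\gamma_g(S):=\frac{\mathbb E(g\mid S)}{\beta(S)}=\frac1\delta\int_0^\delta\sum_l\{(\delta-t)p_t(l)+\rho_t(l)\}\,E_0(g\mid W=t,\ell_W=l,S)\,dt ,
$$
and hence
$$
\mu_0(z)=\frac{\gamma_\varphi(a_0,z)}{\gamma_1(a_0,z)},\qquad
\pi_0(z)=\frac{P_0(A=a_0\mid Z=z)\,\gamma_1(a_0,z)}{\sum_aP_0(A=a\mid Z=z)\,\gamma_1(a,z)} .\tag{9}
$$

The plug-in estimators substitute estimated inputs into (2), (8) and (9). Each estimate is projected onto the convex range implied by the assumptions, whose constants we treat as known. Thus $\hat p_t$ for $t<\tau$, $\hat\gamma_1$ and $\hat\pi$ are bounded above and away from zero. The estimated matrices are substochastic, with diagonal entries at least $2/3$. The remaining estimates are bounded. Projection does not increase Euclidean errors.

### Proof of Theorem 5

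Condition (B2) was verified in Section 6. The assumptions imply that $p_t(l)$ is bounded above and away from zero for $t<\tau$. Given $(t,S)$, we have $\max_l|b(l)|\le3\max_l|\mathsf P_{t,t^+}b(l)|$. These two facts give (C2). They also show that $\|\cdot\|$ is equivalent to the $L^2$ norm for the product of Lebesgue measure, counting measure and the observable law of $S$.

*Part (i).* Formulas (2), (8) and (9) are compositions of a fixed number of the following operations:

- sums, products and time integrals of bounded quantities;
- divisions by quantities bounded away from zero;
- inversions of matrices whose inverses have supremum operator norm at most 3.

The plug-in estimators are therefore uniformly bounded. For the inversions, we use
$$
\hat{\mathsf P}^{-1}-\mathsf P^{-1}=\hat{\mathsf P}^{-1}(\mathsf P-\hat{\mathsf P})\mathsf P^{-1}.
$$

Fix one of the $m+2$ bridges. Let $e(t,S)$ be the sum of the absolute errors at $(t,S)$ in the inputs that it uses, together with the error in $p_t$. Let $e_\tau(S)$ be the error in $p_\tau$. Induction over the $J$ blocks bounds the errors in $\rho_t$, $\omega_0$ and $b_t$ by a constant times
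$$
e(t,S)+\int_0^\tau e(v,S)\,dv+e_\tau(S).
$$
The last two terms alone bound the errors in $F_j$ and $\gamma_g$. Taking $L^2$ norms and using (4) proves the claim for $\omega_0$ and the bridges. The claim for $\mu_0$ and $\pi_0$ follows from (9), since $P_0(A=a_0\mid Z)$ is bounded away from zero.

*Part (ii).* Let $V$ be any function of $L$ with $|V|\le1$. The map
$$
t\mapsto\mathbb E(VK_t\mathbf 1\{L_t=x\})
$$
is Lipschitz with constant $\nu+\kappa$. Indeed, $K$ is $\kappa$-Lipschitz, and $L$ changes value in $(t,u]$ with probability at most $\nu(u-t)$.

On the interval where it is used, each regression on $(W,X_W)$ among the inputs is a ratio of two such maps, with a denominator bounded away from zero. For $r_{B^k}$, this applies to the regression of the indicator $V$, which is then multiplied by the known function $\dot\chi$. These regressions are therefore Lipschitz in $t$, uniformly in $k$. The density $p_t$ is Lipschitz because $\lambda_0$ is.

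A histogram estimator of a bounded Lipschitz regression function on an interval, with bin width $\eta$, has expected squared $L^2$ error of order $\eta^2+1/(n\eta)+1/n$ (Györfi et al., 2002, Theorem 4.3). The same bias and variance calculation applies to a Lipschitz density. The inputs $p_\tau$ and $P_0(A=a_0\mid Z)$ are estimated by sample proportions.

With $\eta\asymp n^{-1/3}$, summing over the $O(\log n)$ inputs gives $(\epsilon_n')^2=O_P(n^{-2/3}\log n)$. There are no censoring terms. By part (i), condition (C1) holds and
$$
\zeta_n\le\epsilon_n^2=O_P(n^{-2/3}\log n).
$$
Theorem 4(iii) now applies. ∎
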